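\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathrm F}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\tr}{tr}

\title{Small eigen-gaps without low rank: Optimal fine-grained eigenvector estimation and inference under heteroscedastic noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation and inference for a linear form $a^\top u_l^\star$ of an eigenvector of a symmetric matrix, observed under independent, asymmetric noise with unknown variances. Cheng, Wei and Chen showed that eigen-decomposition of the unsymmetrized data tolerates small eigen-gaps. Their theory needs low rank and loses powers of the rank, the condition number and the incoherence parameter.

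We treat an arbitrary symmetric matrix. Let $S$ be its reduced resolvent at the eigenvalue of interest, and let $\sigma^2$ bound the noise variances. Assume bounded fourth moments, $\sigma\|S\|_\F\le1-\epsilon$, and an eigen-gap of at least a constant times $\sigma$. We prove that their estimator then has error of order
\[
\sigma\|Sa\|_2+\sigma^2|a^\top u_l^\star|\,\|S^2\|_\F .
\]
This is the local minimax rate up to a constant, for every such spectrum and every direction, and the threshold $1$ in the theorem cannot be raised. When $\sigma\|S\|_\F\to0$, the eigenvector is delocalized and the variances are comparable, we also construct confidence intervals that are valid and of optimal length in every direction.
\end{abstract}

\section{Introduction}

Spectral methods often ask for one feature of one eigenvector: an entry, a contrast, or a Fourier coefficient. To fix ideas, suppose that we observe
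\[
M=M^\star+H,\qquad M^\star=\sum_{k=1}^n\lambda_k^\star u_k^\star u_k^{\star\top}\in\mathbb R^{n\times n},
\]
where $H$ has independent entries of unknown and unequal variances. The task is to estimate $a^\top u_l^\star$ for a given vector $a$, and to quantify the uncertainty. Cheng, Wei and Chen \cite{CWC} showed that the left and right eigenvectors of $M$ accomplish this for low-rank $M^\star$, even when the eigen-gap is far below $\|H\|$.

\subsection{Motivation and challenges}

\paragraph{Rank, conditioning and incoherence.}
Let $M^\star$ have rank $r$, condition number $\kappa$ and incoherence parameter $\mu$. The estimation theorem of \cite{CWC} needs a gap of order $\sigma\kappa^2r^2\sqrt{\mu\log n}$. It also needs every nonzero eigenvalue to have magnitude at least of order $\sigma\kappa^3\sqrt{n\log n}$. Its error bound matches the lower bound, up to logarithms, when $r,\kappa,\mu$ are bounded. It does not apply if the spectrum has a tail of weak eigenvalues.

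\paragraph{Inference in the directions that feel the gap.}
The intervals of \cite{CWC} require $a$ to be nearly orthogonal to the eigenvectors of nearby eigenvalues. They also limit $|a^\top u_l^\star|$ in terms of the gap. The discussion in \cite{CWC} asks for the limits of inference without the latter restriction, and for better dependence on $r$ and $\kappa$.

\subsection{A glimpse of our approach and our contributions}

Earlier analyses of this estimator expand in powers of $H$. We work with $\det(I-RH)$, viewed as an analytic function of a deterministic matrix $R$. It is affine in each entry of $H$, so its moments have dimension-free bounds. Every quantity that we need is a derivative of its logarithm. This leads to three contributions.
\begin{itemize}
\item We determine the estimation rate, up to a constant, for arbitrary spectra and down to a sharp threshold (Theorems \ref{thm:main} and \ref{thm:lower}).
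\item We give high-probability bounds (Theorems \ref{thm:gauss} and \ref{thm:general}). These contain the estimation theorems of \cite{CWC} and, for sub-Gaussian noise, need no incoherence.
\item We construct confidence intervals with no restriction on the rank or on $a$ (Theorem \ref{thm:ci}).
\end{itemize}

\subsection{Notation}

We write $\|\cdot\|$, $\|\cdot\|_\F$ and $\|\cdot\|_{2,\infty}$ for the spectral norm, the Frobenius norm and the largest $\ell_2$ norm of a row. The least singular value is $s_{\min}$. The relation $f\lesssim g$ means $f\le Cg$, where $C$ may depend only on the parameters fixed in the result at hand. We use $O_\PP$ and $o_\PP$ in the usual sense, and $\Phi$ is the standard normal distribution function.

\section{Problem formulation}

\paragraph{Model.}
Let $n\ge2$ and let $M^\star$ be any real symmetric matrix. List all its eigenvalues, including zeros, as $\lambda_1^\star\ge\dots\ge\lambda_n^\star$. Fix $l$ such that $\lambda_l^\star$ is simple. The following assumption is in force throughout.

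\begin{assumption}
The entries $H_{ij}$, $1\le i,j\le n$, are independent and real, with $\E H_{ij}=0$ and $\sigma_{ij}^2:=\E H_{ij}^2\le\sigma^2$.
\end{assumption}

Define the eigen-gap, the reduced resolvent and the relative noise level by
\[
\Delta=\min_{k\ne l}|\lambda_l^\star-\lambda_k^\star|,\qquad
S=\sum_{k\ne l}\frac{u_k^\star u_k^{\star\top}}{\lambda_l^\star-\lambda_k^\star},\qquad
\rho=\sigma\|S\|_\F .
\]
Note that $\sigma/\Delta\le\rho$ and $\sigma^2\|S^2\|_\F\le\rho\sigma/\Delta\le\rho^2$.

\paragraph{Goal.}
For a fixed $a\ne0$, we wish to recover $a^\top u_l^\star$ up to sign. Our benchmark is
\[
\cE_a=\cE_a(M^\star):=\sigma\|Sa\|_2+\sigma^2|a^\top u_l^\star|\,\|S^2\|_\F .
\]

\section{Estimation}

\subsection{Estimation algorithm}

Sort all eigenvalues of $M$ by decreasing real part, and let $\lambda_l$ be the $l$th. Let $u_l$ and $w_l$ be its unit right and left eigenvectors, chosen real with $w_l^\top u_l\ge0$ when $\lambda_l$ is real. We analyze the estimator of \cite{CWC},
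\[
\widehat u_a=\left|\frac{(a^\top u_l)(a^\top w_l)}{w_l^\top u_l}\right|^{1/2}.
\]
That paper also caps it at $\|a\|_2$, which can only reduce the error. The estimator uses neither the rank nor the noise level.

\subsection{Theoretical guarantees}

Our main result is the following. Here and below, bounds for $u_l$ also hold for $w_l$. The proofs for this subsection are in Appendix \ref{app:est}.

\begin{theorem}[eigenvector estimation]\label{thm:main}
For $\epsilon,\delta\in(0,1)$ and $K\ge1$ there is $C=C(\epsilon,\delta,K)$ with the following property. Suppose that $\E H_{ij}^4\le K\sigma^4$ for all $i,j$, that $\rho\le1-\epsilon$, and that $\Delta\ge C\sigma$. Then for any fixed $a$, with probability at least $1-\delta$, the eigenvalue $\lambda_l$ is real and simple, and
\[
|\lambda_l-\lambda_l^\star|\le C\sigma,\qquad
\tan\angle(u_l,u_l^\star)\le C\rho,\qquad
\big|\widehat u_a-|a^\top u_l^\star|\big|\le C\cE_a .
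\]
\end{theorem}

Call the noise \emph{Gaussian-type} if $H_{ij}=\varphi_{ij}(g_{ij})$, where the $g_{ij}$ are independent standard normals and each $\varphi_{ij}$ is $\sigma$-Lipschitz. Gaussian noise with any variances $\sigma_{ij}^2\le\sigma^2$ is an example. Such noise gives exponential tails up to the same threshold.

\begin{theorem}[Gaussian-type noise]\label{thm:gauss}
Let the noise be Gaussian-type and let $\rho\le1-\epsilon$. There are $c,C>0$, depending only on $\epsilon$, such that the following holds for fixed $a$ and $1\le t\le c\Delta^2/\sigma^2$. With probability at least $1-Ce^{-t}$, the eigenvalue $\lambda_l$ is real and simple, and
\begin{gather*}
|\lambda_l-\lambda_l^\star|\le C\sigma\sqrt t,\qquad
\tan\angle(u_l,u_l^\star)\le C\Big(\rho+\frac{\sigma\sqrt t}{\Delta}\Big),\\
\big|\widehat u_a-|a^\top u_l^\star|\big|\le C\Big(\sqrt t\,\cE_a+\frac{\sigma^2t}{\Delta^2}|a^\top u_l^\star|\Big).
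\end{gather*}
\end{theorem}

The next result allows sparse noise, such as that caused by missing data. Let $P_\nu$ be the spectral projector of $M^\star$ for each distinct eigenvalue $\nu$, and put
\[
\gamma^2=\frac{\|u_l^\star\|_\infty^2}{\Delta^2}+\sum_{\nu\ne\lambda_l^\star}\frac{\|P_\nu\|_{2,\infty}^2}{(\lambda_l^\star-\nu)^2},
\qquad\text{so that}\quad \|S\|_{2,\infty}\le\gamma\le\sqrt2\|S\|_\F .
\]

\begin{theorem}[general noise]\label{thm:general}
Let $p\ge4$. Suppose that one of the following holds for all $i,j$:
\begin{itemize}
\item[(a)] $\E e^{sH_{ij}}\le e^{\sigma^2s^2/2}$ for all real $s$, in which case we set $B=0$;
\item[(b)] $\E|H_{ij}|^p\le\sigma^2B^{p-2}$.
\end{itemize}
Define
\[
N(R)=\sigma\sqrt p\,\|R\|_\F+Bp\|R\|_{2,\infty},\qquad
\theta=\sigma\sqrt p+Bp\|u_l^\star\|_\infty,\qquad
\rho_p=\sqrt p\,\rho+Bp\gamma .
\]
There are universal $c,C>0$ such that, if $1\le h\le c/\rho_p$, then with probability at least $1-h^{-p}$ the eigenvalue $\lambda_l$ is real and simple, and
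\begin{gather*}
|\lambda_l-\lambda_l^\star|\le Ch\theta,\qquad \tan\angle(u_l,u_l^\star)\le ChN(S),\\
\big|\widehat u_a-|a^\top u_l^\star|\big|\le Ch\theta\big(\|Sa\|_2+h|a^\top u_l^\star|N(S^2)\big).
\end{gather*}
Moreover, with probability at least $1-nh^{-p}$,
\[
\min\|u_l\pm u_l^\star\|_\infty\le Ch\theta\|S\|_{2,\infty}+Ch^2\rho_p^2\|u_l^\star\|_\infty .
\]
\end{theorem}

Several consequences are worth recording.

\begin{itemize}
\item \emph{The setting of \cite{CWC}.} Let $\Delta_l^\star$ be the gap among the $r$ nonzero eigenvalues. Assumptions 1 and 2 of that paper give condition (b) with $B\le\sigma\sqrt{n/\log n}$, after a truncation that alters $H$ with probability $O(n^{-10})$. Take $p=8\log n$ and $h=e$. Then
\[
\theta\lesssim\sigma\sqrt{\mu\log n},\qquad
\rho_p\lesssim\frac{\sigma\sqrt{n\log n}}{|\lambda_l^\star|}+\frac{\sigma\sqrt{\mu r\log n}}{\Delta_l^\star},
\]
so Theorem \ref{thm:general} applies. For a unit vector $a$, the error is at most of order
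\[
\sigma\sqrt{\mu\log n}\,\Big(\frac1{|\lambda_l^\star|}+\|Sa\|_2\Big)+\frac{\sigma^2\mu\sqrt r\log n}{(\Delta_l^\star)^2}|a^\top u_l^\star| .
\]
All powers of $\kappa$ disappear, and the factor $r^2\kappa^4$ in the last term becomes $\sqrt r$. The eigenvalue, $\ell_2$ and $\ell_\infty$ bounds of \cite[Theorems 1 and 2]{CWC} follow in the same way.

\item \emph{Gaussian noise and rank $r$.} Here $\rho^2\le\sigma^2n/\lambda_l^{\star2}+\sigma^2r/\Delta^2$. Theorem \ref{thm:gauss} with $t\asymp\log n$ therefore needs only $|\lambda_l^\star|\ge(1+\epsilon)\sigma\sqrt n$ and $\Delta\ge C(\epsilon)\sigma\sqrt{r+\log n}$. The other eigenvalues may be arbitrarily weak or strong.

\item \emph{Full rank.} If all $n$ eigenvalues are spaced $\Delta$ apart, then $\rho\le\pi\sigma/(\sqrt3\Delta)$. A gap of $C\sigma$ suffices in any dimension, although $\|H\|$ is typically of order $\sigma\sqrt n$.

\item \emph{The threshold.} Take i.i.d.\ $\mathcal N(0,\sigma^2)$ noise and rank one, with $\lambda_1^\star=\sigma\sqrt n/\rho_0$ for a fixed $\rho_0>1$. Then $\rho\to\rho_0$. The circular law survives this perturbation \cite{TVK}, so $\operatorname{Re}\lambda_1\ge(1-o_\PP(1))\sigma\sqrt n$. Thus Theorem \ref{thm:main} is false with any threshold above $1$.
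\end{itemize}

\subsection{Minimax lower bounds}

Let $\mathcal M_a$ consist of the symmetric matrices $A$ that have the same eigenvalues as $M^\star$ and satisfy
\[
\min\|u_l(A)\pm u_l^\star\|_2\le\rho,\qquad \cE_a(A)\le3\cE_a(M^\star),
\]
where $u_l(A)$ is the $l$th unit eigenvector of $A$. Under the hypotheses of Theorem \ref{thm:main}, the error of $\widehat u_a$ is $O_\PP(\cE_a(M^\star))$ uniformly over this class. The converse is proved in Appendix \ref{app:lower}.

\begin{theorem}[minimax lower bounds]\label{thm:lower}
Let the noise be i.i.d.\ $\mathcal N(0,\sigma^2)$ and let $\rho\le1$. For each $\delta>0$ there is $c(\delta)>0$ such that:
\begin{enumerate}
\item Every estimator $\widehat v$ satisfies
\[
\sup_{A\in\mathcal M_a}\PP_A\Big\{\big|\widehat v-|a^\top u_l(A)|\big|\ge c(\delta)\cE_a(M^\star)\Big\}\ge\tfrac12-\delta .
\]
\item Suppose that an interval covers $|a^\top u_l(A)|$ with probability at least $1-\alpha$ for all $A\in\mathcal M_a$. Then, under $M^\star$, its length is at least $c(\delta)\cE_a(M^\star)$ with probability at least $1-2\alpha-\delta$.
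\end{enumerate}
\end{theorem}

\section{Inference and uncertainty quantification}

\subsection{Algorithm}

Two issues arise. First, without low rank we cannot recover the noise from the residual of a truncated SVD. We use $Y=M-M^\top$, which contains no signal. Second, the error need not be asymptotically normal. If $a=u_l^\star$ and one neighbouring eigenvalue dominates $S$, it behaves like a product of two normal variables. We therefore add a second-order term to the usual half-width.

The procedure takes a level $\alpha\in(0,1)$ and a number $\omega$ that bounds the ratio between noise variances. Write $z_\alpha=\Phi^{-1}(1-\alpha/2)$.
\begin{enumerate}
\item Compute $P=u_lw_l^\top/(w_l^\top u_l)$ and $\widehat S=(\lambda_lI-M+P)^{-1}-P$.
\item Form the signed estimate
\[
\widetilde u_a=\begin{cases}\frac12a^\top(u_l+w_l),&\text{if }\widehat u_a\|\widehat S\|_\F\le\|\widehat Sa\|_2,\\ \operatorname{sign}(a^\top u_l)\,\widehat u_a,&\text{otherwise.}\end{cases}
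\]
The two branches come from \cite{CWC}; the rule for choosing between them is different.
\item Set $\bar\sigma^2=\omega\|Y\|_\F^2/(2n(n-1))$ and $\widehat g_i=\sum_ju_{l,j}^2Y_{ij}^2$. Let $\widehat b_i=(\widehat Sa)_i\mathbf 1\{\widehat g_i\le10\bar\sigma^2\}$, and compute
\[
\widehat s_1^{\,2}=\frac18\sum_{i,j}(\widehat b_iu_{l,j}+\widehat b_ju_{l,i})^2Y_{ij}^2,\qquad
\widehat s_2=\frac{60}{\alpha}\,\bar\sigma^2\,\widehat u_a\|\widehat S^2\|_\F .
\]
\item Return the interval $\mathsf{CI}$ with centre $\widetilde u_a$ and half-width
$z_\alpha\widehat s_1+(1+z_\alpha)\sqrt{\widehat s_2(\widehat s_1+\widehat s_2)}$.
\end{enumerate}

\subsection{Theoretical guarantees}

We consider a sequence of models with $n\to\infty$.

\begin{assumption}\label{ass:inf}
For some $B\ge\sigma$ and $\sigma_{\min}\asymp\sigma$, all entries satisfy $\E H_{ij}^4\le\sigma^2B^2$ and $\sigma_{ij}\ge\sigma_{\min}$. In addition,
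\[
\omega\ge\sigma^2/\sigma_{\min}^2,\qquad \omega\rho\to0,\qquad B\gamma\to0,\qquad B\|u_l^\star\|_\infty=o(\sigma).
\]
\end{assumption}

If $B\asymp\sigma$ and $\omega$ is fixed, the three limits say only that $\rho\to0$ and $\|u_l^\star\|_\infty\to0$.

\begin{theorem}[validity of confidence intervals]\label{thm:ci}
Fix $\alpha$, let Assumption \ref{ass:inf} hold, and orient the eigenvectors so that $u_l^\top u_l^\star\ge0$. For every sequence of directions $a\ne0$,
\begin{equation}\label{eq:expansion}
\widetilde u_a-a^\top u_l^\star=\tfrac12a^\top S(H+H^\top)u_l^\star-\tfrac12(a^\top u_l^\star)\,u_l^{\star\top}HS^2Hu_l^\star+O_\PP(\rho\,\cE_a).
\end{equation}
Furthermore:
\begin{enumerate}
\item $\liminf\PP\{a^\top u_l^\star\in\mathsf{CI}\}\ge1-\alpha$.
\item The length of $\mathsf{CI}$ is $O_\PP\big(\sigma\|Sa\|_2+\omega\sigma^2|a^\top u_l^\star|\|S^2\|_\F\big)$.
\item If $\omega\sigma|a^\top u_l^\star|\|S^2\|_\F=o(\|Sa\|_2)$, then the coverage tends to $1-\alpha$, and the half-width is $(1+o_\PP(1))z_\alpha\widehat s_1$.
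\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:inf}. For fixed $\omega$ and $\alpha<1/2$, the length matches Theorem \ref{thm:lower} in every direction.

If no bound on the variance ratio is known, one can let $\omega$ grow slowly. With $\omega=\log n$, the hypotheses on the model and on $a$ in \cite[Theorem 4]{CWC} imply, after truncation, both Assumption \ref{ass:inf} and the condition in part 3. Indeed, in that setting $\|Sa\|_2\gtrsim1/(\kappa|\lambda_l^\star|)$ and $\|S^2\|_\F\le\sqrt r/(\Delta_l^\star)^2+\sqrt n/\lambda_l^{\star2}$. Unlike that theorem, part 3 puts no upper limit on the overlaps $a^\top u_k^\star$ for $k\ne l$.

\section{Prior art}

The small bias of outliers under asymmetric noise goes back to Tao \cite{Tao}, and was developed for estimation in \cite{CCF,CWC}. Yan and Levin \cite{YL} improved the dependence on incoherence, for low-rank signals and up to logarithms. Bao et al.\ \cite{BCLQ} reached the phase transition for fixed rank by randomly splitting symmetric data.

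For homoscedastic Gaussian noise, linear forms were studied by Koltchinskii and Xia \cite{KX} and, with small gaps, by Li, Cai, Poor and Chen \cite{LCPC}. The closest work on inference is that of Agterberg \cite{Agt}, who treats a rank-$r$ matrix under symmetric Gaussian noise. He identifies the first-order scale $\sigma\|Sa\|_2$, bounds the length of intervals below by this scale, and attains it when second-order terms are negligible. His expansion assumes a gap of order $\sigma r\log n$ and nonzero eigenvalues of order at least $\sigma\sqrt{rn}$. His second-order gap term carries a factor $r\log n$, where Theorem \ref{thm:main} has $\sqrt r$. Under heteroscedastic symmetric noise, ordinary eigenvectors have an additional bias \cite{LWW}. Perturbation bounds that involve all the gaps appear in \cite{JW} for covariance operators.

For i.i.d.\ noise, the condition $\sigma\|(z-M^\star)^{-1}\|_\F<1$ is known to describe the exterior of the limiting spectrum; see Bordenave and Capitaine \cite{BC}. Here we use it at distances of order $\sigma$ from the spectrum of $M^\star$.

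Several of our tools come from elsewhere. Orthogonality of minors is the basis of the work of Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG}, extended to finite-rank outliers in \cite{Han} and to variance profiles in \cite{HL}. Lemma \ref{lem:hyper} is a variant of global hypercontractivity \cite{KLLM,KLM}. Lemma \ref{lem:barrier} adapts the barrier potential of \cite{BSS} to continuous time. The replacement argument follows \cite{MOO}. The lower bound combines rotations, as in \cite{CWC,Agt}, with Ingster's random-sign priors \cite{IS}.

\section{Discussion}

The reduced resolvent alone determines how well a linear form can be estimated in the range considered here. Some questions remain open.

Our optimality statements concern the worst variance profile bounded by $\sigma^2$, and a particular profile may allow more. The threshold $1$ is sharp for this spectral method; we do not claim that it is the information-theoretic threshold. Exponential tails at constant $\rho$ are proved only for Gaussian-type noise. Finally, our intervals need $\rho\to0$. Outside the regime of part 3 of Theorem \ref{thm:ci} they may be conservative, and the constant $60/\alpha$ has not been tuned for finite samples.

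\appendix

\section{Preliminaries}

In the appendices we write $A=M^\star$, $u=u_l^\star$, $\lambda^\star=\lambda_l^\star$, $\lambda=\lambda_l$, $\vartheta=a^\top u$ and $\cE=\cE_a$. All assumptions are invariant under $H\mapsto H^\top$, so each estimate has a transposed version.

\subsection{Moments of determinants}

Let $f=\sum_\Omega c_\Omega\prod_{e\in\Omega}H_e$, where $\Omega$ ranges over sets of matrix positions and the coefficients lie in a Hilbert space. Put $[f]_\tau^2=\sum_\Omega\tau^{2|\Omega|}\|c_\Omega\|^2$, and let $\partial_\Omega$ differentiate once in each entry of $\Omega$. By orthogonality, $\|f\|_{L^2}\le[f]_\sigma$.

\begin{lemma}\label{lem:hyper}
Assume (a) or (b) of Theorem \ref{thm:general}. Let $\tau=C_0\sigma\sqrt p$ and $L=C_0Bp$ for a large universal $C_0$. Then, with $0^0=1$,
\[
\E\|f\|^p\le[f]_{\sqrt2\tau}^2\,\max_\Omega\big(L^{|\Omega|}[\partial_\Omega f]_\tau\big)^{p-2}.
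\]
\end{lemma}

\begin{proof}
Regard the Hilbert space as real. We first show that, for fixed vectors $f_0,f_1$,
\begin{equation}\label{eq:twopoint}
\E\|f_0+H_ef_1\|^p\le(\|f_0\|^2+\tau^2\|f_1\|^2)^{p/2}+\tau^2L^{p-2}\|f_1\|^p.
\end{equation}
By scaling and continuity, take $\|f_0\|=1$. Then $\|f_0+v\|^p\le\exp(p\langle f_0,v\rangle+p\|v\|^2/2)$ for every $v$.

In case (b), use this bound when $\|v\|\le1/p$ and the triangle inequality otherwise. This gives
\[
\|f_0+v\|^p\le1+p\langle f_0,v\rangle+2p^2\|v\|^2+(p+1)^p\|v\|^p .
\]
Take expectations with $v=H_ef_1$ and apply Bernoulli's inequality to get \eqref{eq:twopoint}.

In case (a), put $k=p\sigma^2\|f_1\|^2$. If $k\le1/4$, Cauchy--Schwarz bounds the expectation by $e^{pk}(1-2k)^{-1/4}\le(1+8k)^{p/2}$. If $k>1/4$, the $L^p$ norm is at most $1+C\sqrt k\le(2+C)\sqrt k$. Again \eqref{eq:twopoint} follows.

Now write the polynomial as $f=f_0+H_ef_1$ and integrate out $H_e$:
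\[
\E\|f\|^p\le\E\|(f_0,\tau f_1)\|^p+\tau^2L^{p-2}\E\|f_1\|^p.
\]
The pair $(f_0,\tau f_1)$ is again Hilbert-valued. Induction on the number of variables gives
\[
\E\|f\|^p\le\sum_\Omega(\tau^2L^{p-2})^{|\Omega|}[\partial_\Omega f]_\tau^p.
\]
Finally, $\sum_\Omega\tau^{2|\Omega|}[\partial_\Omega f]_\tau^2=[f]_{\sqrt2\tau}^2$.
\end{proof}

For a complex matrix $R$, let $D_R=\det(I-RH)$.

\begin{lemma}\label{lem:det}
For any $\tau>0$ with $\tau\|R\|_\F<1$, and any $\Omega$,
\[
[\partial_\Omega D_R]_\tau\le(1-\tau^2\|R\|_\F^2)^{-1/2}\prod_{(i,j)\in\Omega}\|R_{j\cdot}\|_2 .
\]
\end{lemma}

\begin{proof}
By Cauchy--Binet, $D_R=\sum_{|I|=|J|}(-1)^{|J|}\det R_{J,I}\det H_{I,J}$. Each matching between rows $I$ and columns $J$ of $H$ thus has coefficient $\pm\det R_{J,I}$, and no other monomial occurs.

We may assume that $\Omega$ is a matching, with column set $J_0$. For given $I,J$ of size $|\Omega|+k$, at most $k!$ matchings extend it. Cauchy--Binet and Hadamard's inequality give $\sum_I|\det R_{J,I}|^2\le\prod_{j\in J}\|R_{j\cdot}\|_2^2$. Hence
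\[
[\partial_\Omega D_R]_\tau^2\le\sum_{k\ge0}k!\,\tau^{2k}\sum_{J\supseteq J_0,\ |J\setminus J_0|=k}\ \prod_{j\in J}\|R_{j\cdot}\|_2^2
\le\prod_{j\in J_0}\|R_{j\cdot}\|_2^2\sum_{k\ge0}(\tau\|R\|_\F)^{2k}.\qedhere
\]
\end{proof}

Write $D_R'[E]$ and $D_R''[E,F]$ for directional derivatives in $R$. The two lemmas give $\|D_R\|_{L^p}\le2$ whenever $N(R)\le c_0:=1/(2C_0)$. For $N(R)\le c_0/2$, Cauchy's estimate then yields
\begin{equation}\label{eq:cauchy}
\|D_R'[E]\|_{L^p}\lesssim N(E),\qquad \|D_R''[E,F]\|_{L^p}\lesssim N(E)N(F).
\end{equation}
If $D_R\ne0$ and $T=H(I-RH)^{-1}$, differentiating $\log D_R$ gives
\begin{equation}\label{eq:logder}
\tr(ET)=-\frac{D_R'[E]}{D_R},\qquad
\tr(ETFT)=\frac{D_R'[E]D_R'[F]}{D_R^2}-\frac{D_R''[E,F]}{D_R}.
\end{equation}

\subsection{Identities for eigenvectors}

For $0<\eta\le1/4$, let $\mathcal L(\eta)$ be the following event: the lines $\operatorname{Re}z=\lambda^\star\pm\eta\Delta$ contain no eigenvalue of $M$, and $M$ and $A$ have equally many eigenvalues to the right of each line. On this event $\lambda$ is the only eigenvalue between the lines. It is therefore simple and real, and $|\lambda-\lambda^\star|<\eta\Delta$.

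Let $x,y$ be the right and left eigenvectors, normalized by $u^\top x=u^\top y=1$. Then $\tan\angle(u_l,u)=\|x-u\|_2$. Put
\[
\beta_1=a^\top(x-u),\qquad\beta_2=a^\top(y-u),\qquad q=y^\top x-1.
\]
We have $\widehat u_a^2=|(\vartheta+\beta_1)(\vartheta+\beta_2)/(1+q)|$. A geometric mean lies between its two arguments, so
\begin{equation}\label{eq:gm}
\big|\widehat u_a-|\vartheta|\big|\le2(|\beta_1|+|\beta_2|+|\vartheta q|)\qquad\text{if }|q|\le1/2 .
\end{equation}

Let $S_z=\sum_{k\ne l}u_k^\star u_k^{\star\top}/(z-\lambda_k^\star)$ and $T_z=H(I-S_zH)^{-1}$. For $|z-\lambda^\star|\le\Delta/2$ and every vector $v$, we have $\|S_z^mv\|_2\le2^m\|S^mv\|_2$. Suppose that $D_{S_\lambda}\ne0$. Applying $S_\lambda$ and $u^\top$ to $(\lambda-A)x=Hx$ shows that the above normalization is possible, and that
\begin{equation}\label{eq:eig}
x=u+S_\lambda T_\lambda u,\quad y=u+S_\lambda T_\lambda^\top u,\quad
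\lambda-\lambda^\star=u^\top T_\lambda u,\quad q=u^\top T_\lambda S_\lambda^2T_\lambda u .
\end{equation}

The next lemma needs only two moments. We apply it to rescalings of $u$, $S_za$, $S_z$, $S_z^2$ and their transposes.

\begin{lemma}\label{lem:calc}
Let $\rho\le1-\epsilon$ and $\mathcal D=\{z:|z-\lambda^\star|\le\epsilon\Delta/4\}$. Let $U,V,W$ be deterministic analytic matrix functions of $z$, with Frobenius norms at most $1$ on the concentric disc of twice the radius. There is a random variable $X$ with $\E X^2\le C(\epsilon)$ such that, for all $z\in\mathcal D$ and with $X_z=X/|D_{S_z}|$,
\[
|D_{S_z}-D_S|\le\frac{X|z-\lambda^\star|}{\Delta},\qquad
\|UT_zV\|_\F\le\sigma X_z,\qquad \|UT_zWT_zV\|_\F\le\sigma^2(X_z+X_z^2).
\]
Suppose also that $\rho\to0$ and $z=\lambda^\star+O_\PP(\sigma)$. Then, with $U,V,W$ on the right evaluated at $\lambda^\star$,
\[
UT_zV=UHV+O_\PP(\sigma\rho),\qquad UT_zWT_zV=UHWHV+O_\PP(\sigma^2\rho)
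\]
in Frobenius norm.
\end{lemma}

\begin{proof}
Lemma \ref{lem:det} bounds $D_R$ in $L^2$ for $\sigma\|R\|_\F\le1-\epsilon/4$. For $\sigma\|R\|_\F\le1-\epsilon/2$ and $k\le3$, Cauchy's estimate therefore bounds its derivative in directions $E_1,\dots,E_k$ by $C\prod_i\sigma\|E_i\|_\F$. This applies to $R=S_z$ on the larger disc.

Put $E_{ij}=Ve_je_i^\top U$, so that $\sum_{i,j}\|E_{ij}\|_\F^2\le1$. The entries of the two matrices in the lemma are $\tr(E_{ij}T_z)$ and $\tr(E_{ij}T_zWT_z)$. The four arrays
\[
D_{S_z},\qquad\sigma^{-1}\big(D'_{S_z}[E_{ij}]\big)_{ij},\qquad\sigma^{-1}D'_{S_z}[W],\qquad\sigma^{-2}\big(D''_{S_z}[E_{ij},W]\big)_{ij}
\]
are analytic in $z$ and bounded in $L^2$. Let $X$ be the sum of the suprema over $\mathcal D$ of their norms and of $\Delta$ times the norms of their $z$-derivatives. Cauchy's integral formula gives $\E X^2\le C$, and \eqref{eq:logder} gives the three inequalities.

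For the last assertion, moving $z$ to $\lambda^\star$ changes each array by $O_\PP(\sigma/\Delta)=O_\PP(\rho)$. Moving the base point from $R=S$ to $R=0$ changes it by $O(\rho)$ in $L^2$, by the bound on the next derivative. At $R=0$ we have $D_R=1$ and $T=H$.
\end{proof}

\section{Proof for eigenvector and eigenvalue estimation}\label{app:est}

We prove the three theorems in reverse order.

\subsection{Proof of Theorem \ref{thm:general}}

\paragraph{Step 1: locating the eigenvalue.}
Let $z_0=\lambda^\star\pm\Delta/4$ and $R(t)=(z_0+\mathrm it-A)^{-1}$ for $t\in[0,\infty]$. For real $d\ne0$ and $t,t'\ge0$,
\begin{equation}\label{eq:incr}
\Big|\frac1{d+\mathrm it}-\frac1{d+\mathrm it'}\Big|^2\le\Big|\frac1{d^2+t^2}-\frac1{d^2+t'^2}\Big|.
\end{equation}
Define the decreasing function
\[
F(t)=\sum_\nu\frac{p\sigma^2\operatorname{rank}P_\nu+p^2B^2\|P_\nu\|_{2,\infty}^2}{|z_0+\mathrm it-\nu|^2}.
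\]
Then $F(0)\lesssim\rho_p^2$, and \eqref{eq:incr} gives $N(R(t)-R(t'))^2\le2|F(t)-F(t')|$.

Parametrize by $v=F(t)/F(0)\in[0,1]$. By \eqref{eq:cauchy}, the increments of $D_{R(t)}$ have $L^p$ norm at most $C\rho_p|v-v'|^{1/2}$. Chaining over dyadic values of $v$ gives
\[
\Big\|\sup_t|D_{R(t)}-1|\Big\|_{L^p}\lesssim\rho_p\sum_{m\ge0}2^{m/p-m/2}\lesssim\rho_p .
\]
Negative $t$ follows by conjugation. Now $D_{(z-A)^{-1}}=\det(z-M)/\det(z-A)$. Rouch\'e's theorem on large half-discs shows that $\mathcal L(1/4)$ holds whenever the suprema on both lines are below $1$.

\paragraph{Step 2: scalar quantities.}
By \eqref{eq:cauchy}, for $|z-\lambda^\star|\le\Delta/2$ the variables
\[
D_{S_z}-1,\quad D'_{S_z}[uu^\top],\quad D'_{S_z}[ua^\top S_z],\quad D'_{S_z}[S_z^2],\quad D''_{S_z}[uu^\top,S_z^2]
\]
have $L^p$ norms at most a constant times, respectively,
\[
\rho_p,\qquad\theta,\qquad\theta\|Sa\|_2,\qquad N(S^2),\qquad\theta N(S^2).
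\]
Cauchy's integral formula gives the same bounds for their suprema over $|z-\lambda^\star|\le\Delta/4$.

\paragraph{Step 3: the $\ell_2$ error.}
Let $f_i=D'_{S_z}[S_ze_iu^\top]$, so that $y-u=-f/D_{S_z}$ at $z=\lambda$. Lemma \ref{lem:det} and Cauchy's estimate give $[f]_{\sqrt2\tau}\lesssim\tau\|S\|_\F$, with $\tau,L$ as in Lemma \ref{lem:hyper}. For a set $\Omega$, put
\[
m_i=\tau\|S_ze_i\|_2+L\max_{(k,j)\in\Omega}|(S_z)_{ji}|,
\]
with an empty maximum equal to zero. Apply Lemma \ref{lem:det} to $S_z+\zeta S_ze_iu^\top$ for $|\zeta|\le1/(4m_i)$. This gives $L^{|\Omega|}[\partial_\Omega f_i]_\tau\lesssim2^{-|\Omega|}m_i$. Since $\sum_im_i^2\lesssim(1+|\Omega|)N(S)^2$, Lemma \ref{lem:hyper} yields $\|f\|_{L^p}\lesssim N(S)$. As before, this extends to the supremum over the smaller disc.

\paragraph{Step 4: conclusion.}
Apply Markov's inequality to these finitely many variables and their transposed versions. With probability at least $1-h^{-p}$, each is at most $Ch$ times its $L^p$ bound. Then $\mathcal L(1/4)$ holds and $|D_{S_z}|\ge1/2$ on the smaller disc. By \eqref{eq:logder} and \eqref{eq:eig},
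\[
|\lambda-\lambda^\star|\lesssim h\theta,\quad|\beta_1|+|\beta_2|\lesssim h\theta\|Sa\|_2,\quad
\|x-u\|_2\lesssim hN(S),\quad|q|\lesssim h^2\theta N(S^2)\le h^2\rho_p^2 .
\]
Now use \eqref{eq:gm}. For the entrywise bound, take a union bound over $a=e_i$ and use $\|x/\|x\|_2-u\|_\infty\le\|x-u\|_\infty+\|x-u\|_2^2\|u\|_\infty$. \qed

\subsection{Proof of Theorem \ref{thm:gauss}}\label{app:gauss}

Scale so that $\sigma=1$. Let the $g_{ij}$ be the time-one values of independent Brownian motions, with filtration $\mathcal F_s$, and put $H(s)=\E[H\mid\mathcal F_s]$. Each $H_{ij}(s)$ is a $1$-Lipschitz function of its Brownian motion at time $s$. It is a martingale started at zero, with volatility at most $1$ in absolute value.

\begin{lemma}\label{lem:barrier}
For $\epsilon,\delta\in(0,1)$ there is $c_1>0$ with the following property. Let $Z$ be a complex matrix with $\|Z^{-1}\|_\F\le1-\epsilon$ and $d:=s_{\min}(Z)\ge1/c_1$. There is an event $\mathcal B$ of probability at least $1-\delta$ on which $\inf_{s\le1}s_{\min}(Z-H(s))\ge c_1d$. Moreover, for $t>0$,
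\[
\PP\big\{\mathcal B,\ \log|D_{Z^{-1}}|\le-t-4/\epsilon\big\}\le e^{-\epsilon t^2/16}.
\]
\end{lemma}

\begin{proof}
Choose $k\ge2+64/\epsilon$ with $e^{-k\epsilon^2/32}\le\delta$, and put $b=b_s=\epsilon d^2e^{-ks}$. For small $c_1$ we have $b_1\ge\max\{8/\epsilon,c_1^2d^2\}$. With $Z_s=Z-H(s)$, define
\[
G=(Z_s^*Z_s-b)^{-1},\qquad\widetilde G=(Z_sZ_s^*-b)^{-1},\qquad\xi=\tr G,\qquad\chi=\tr G^2 .
\]
Initially $G\succ0$ and $\xi\le1-\epsilon$. Stop when $\xi+\epsilon/2=8/\epsilon$. Until then $G$ stays positive definite.

Perturb $Z_s$ by a real multiple of $e_ie_j^\top$. Since $Z_sGZ_s^*=I+b\widetilde G$, the second-order Taylor coefficient of $\tr G$ is
\[
(Z_sG^2Z_s^*)_{ii}G_{jj}+b\,\widetilde G_{ii}(G^2)_{jj}+2\operatorname{Re}\big[(G^2Z_s^*)_{ji}(GZ_s^*)_{ji}\big].
\]
We have $\|GZ_s^*\|_\F^2=\xi+b\chi$ and $\|G\|\le\min\{\xi,\sqrt\chi\}$. The absolute values of these coefficients therefore sum to at most
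\[
\xi^2+2b\xi\chi+2\|G\|(\xi+b\chi)\le(1+1/b)\xi^2+(4\xi+1)b\chi .
\]
The motion of $b$ adds $-kb\chi$. By It\^o's formula, $\xi$ has drift at most $(1+\epsilon/8)\xi^2-kb\chi/2$. Its quadratic variation has rate at most $4\|G^2Z_s^*\|_\F^2\le4\xi(1+\xi)b\chi$.

Let $V=-1/(\xi+\epsilon/2)$, a concave function of $\xi$, and let $m$ be its martingale part. Then $V_0\le-1-\epsilon/2$ and
\[
\mathrm d\langle m\rangle\le\frac8\epsilon\cdot\frac{b\chi}{(\xi+\epsilon/2)^2}\,\mathrm ds.
\]
Consequently, for $s\le1$ up to the stopping time,
\[
V_s\le-\frac{3\epsilon}8+m_s-\frac{k\epsilon}{16}\langle m\rangle_s .
\]
Stopping requires $V_s=-\epsilon/8$. By the exponential martingale inequality this has probability at most $e^{-k\epsilon^2/32}$. Let $\mathcal B$ be the event that no stopping occurs. On it, $s_{\min}(Z_s)^2>b_1$ and $\|Z_s^{-1}\|_\F^2\le8/\epsilon$ for all $s\le1$.

The determinant is affine in each entry, so it has no It\^o drift. Thus $\det Z_s/\det Z$ is the stochastic exponential of $m'=-\int\tr(Z_s^{-1}\mathrm dH(s))$. Up to the stopping time, $\langle\operatorname{Re}m'\rangle\le8/\epsilon$. On $\mathcal B$ we get $\log|D_{Z^{-1}}|\ge\operatorname{Re}m'_1-4/\epsilon$, and the tail bound follows.
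\end{proof}

Apply the lemma, with $\epsilon/2$, to $Z=\lambda^\star-A+juu^\top$, whose inverse is $S+uu^\top/j$. Let $j\to\infty$, and consider the event that the conclusions hold for infinitely many $j$. We obtain $C=C(\epsilon,\delta)$ such that, if $\Delta\ge C$,
\begin{equation}\label{eq:reduced}
\PP\big\{|D_S|\ge1/C,\ \ \|(I-SH)^{-1}S\|\le C/\Delta\big\}\ge1-\delta .
\end{equation}
In the rest of this proof $\Delta$ is large, since $1\le t\le c\Delta^2$.

\paragraph{Step 1: locating the eigenvalue.}
Fix $\eta\le\epsilon/4$. For $z$ on either line of $\mathcal L(\eta)$,
\begin{equation}\label{eq:line}
\|(z-A)^{-1}\|_\F\le\frac{\rho}{1-\eta}+\frac1{\eta\Delta}\le1-\frac\epsilon2,\qquad
d(z):=s_{\min}(z-A)=\sqrt{\eta^2\Delta^2+(\operatorname{Im}z)^2}.
\end{equation}
By Lemma \ref{lem:barrier}, $f_z=\inf_{s\le1}s_{\min}(z-A-H(s))$ has median at least $c_1d(z)$. It is $1$-Lipschitz in the Cameron--Martin norm of the Brownian paths. Gaussian concentration \cite{Led} gives $\PP\{f_z\le c_1d(z)/2\}\le e^{-c_1^2d(z)^2/8}$.

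The function $f_z$ is also $1$-Lipschitz in $z$. Take a union bound over a grid of spacing $c_1\eta\Delta/2$ on both lines. Outside the exceptional event, no eigenvalue of $A+H(s)$ ever meets the lines. Hence
\begin{equation}\label{eq:label}
\PP\{\mathcal L(\eta)\}\ge1-Ce^{-c'\Delta^2},
\end{equation}
with $c',C$ depending on $\epsilon$ and $\eta$.

\paragraph{Step 2: a set of measure one half.}
For a noise value $H_0$, define
\[
T_0=H_0(I-SH_0)^{-1},\quad\Gamma=S+ST_0S,\quad x_0=u+ST_0u,\quad y_0=u+ST_0^\top u.
\]
Here $\Gamma=(I-SH_0)^{-1}S$ and $\Gamma x_0=S^2T_0u+ST_0S^2T_0u$. By \eqref{eq:reduced} and Lemma \ref{lem:calc} at $z=\lambda^\star$, the following bounds and their transposed versions hold on a set of Gaussian measure at least $1/2$:
\begin{gather*}
\|\Gamma\|\lesssim1/\Delta,\qquad|u^\top T_0u|\lesssim1,\qquad\|x_0-u\|_2\lesssim\rho,\\
|a^\top(x_0-u)|+\|\Gamma^\top a\|_2\lesssim\|Sa\|_2,\qquad
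|y_0^\top x_0-1|+\|\Gamma x_0\|_2\lesssim\|S^2\|_\F .
\end{gather*}
By Gaussian isoperimetry, with probability at least $1-e^{-t}$ we can write $H=H_0+E$, with such an $H_0$ and $\|E\|_\F\le\sqrt{2t}$.

\paragraph{Step 3: deterministic perturbation.}
Work also on $\mathcal L(\eta)$, and put $F=E-(\lambda-\lambda^\star)I$. By choosing $\eta$ and then $c$ small, we make $\|\Gamma\|\|F\|$ and $\|S^2\|_\F$ as small as needed. Apply $S$ and $u^\top$ to $(\lambda^\star-A)x=(H_0+F)x$. This shows that the normalization $u^\top x=1$ is possible, and likewise for $y$, with
\[
x=x_0+\Gamma Fx,\qquad y=y_0+\Gamma^\top F^\top y,\qquad
(\lambda-\lambda^\star)\,y_0^\top x=u^\top T_0u+y_0^\top Ex .
\]
Thus $\|x\|_2,\|y\|_2\lesssim1$ and $y_0^\top x\ge1/2$. It follows that $|\lambda-\lambda^\star|\lesssim\sqrt t$, and so $\|F\|\lesssim\sqrt t$. The first two identities now give
\[
\|x-u\|_2\lesssim\rho+\sqrt t/\Delta,\qquad|\beta_1|+|\beta_2|\lesssim\sqrt t\,\|Sa\|_2.
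\]
Finally,
\[
|q|=\big|y_0^\top x_0-1+y_0^\top\Gamma Fx+y^\top F\Gamma x_0+y^\top F\Gamma^2Fx\big|\lesssim\sqrt t\,\|S^2\|_\F+t/\Delta^2 .
\]
This is below $1/2$ for small $c$, so \eqref{eq:gm} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $\sigma=1$. If the theorem failed for every $C$, there would be a sequence of counterexamples with $\Delta\to\infty$. It therefore suffices to prove the $O_\PP$ versions of the bounds along such a sequence, and we may pass to subsequences. Let $\widetilde H$ be Gaussian with the same variances as $H$. We first show that
\begin{equation}\label{eq:univ}
\PP\{\mathcal L(\eta)\}\to1\quad\text{for each fixed }\eta\le\epsilon/4,\qquad\text{and}\qquad1/|D_S|=O_\PP(1).
\end{equation}

Fix one of the two lines. Parametrize $R=(z-A)^{-1}$ on its upper half by the value $v\in[0,1]$ of $\|R\|_\F^2$ divided by its maximum. By \eqref{eq:incr} and \eqref{eq:line},
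\[
\|R_v\|_\F\le1-\epsilon/2,\qquad\|R_v\|\to0,\qquad\|R_v-R_{v'}\|_\F\le|v-v'|^{1/2}.
\]
Put $J(v)=\det(I-R_vH)$, and define $\widetilde J$ in the same way from $\widetilde H$.

\paragraph{Step 1: tightness.}
The coefficient count in Lemma \ref{lem:det} bounds the degree-$k$ part of $D_R$ by $\|R\|_\F^k$ in the norm $[\cdot]_1$. By Cauchy's estimate, the degree-$k$ part of $J$ satisfies
\[
[J_k(v)-J_k(v')]_1\lesssim(1-\epsilon/4)^k|v-v'|^{1/2}.
\]
For a polynomial $f$ of degree at most $k$, Lemma \ref{lem:hyper} gives $\|f\|_{L^4}\le C_K^k[f]_1$, while $\|f\|_{L^2}\le[f]_1$. Interpolate between these bounds and sum over $k$. For some $p'=p'(\epsilon,K)>2$ we get
\[
\|J(v)-J(v')\|_{L^{p'}}\lesssim|v-v'|^{1/2},
\]
and the same holds for $\widetilde J$. By Kolmogorov's criterion, both sequences are tight in $C([0,1];\mathbb C)$, and their limits have H\"older paths.

\paragraph{Step 2: replacement.}
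Let $f$ be the vector of finitely many values of $J$, truncated at degree $k$. The truncation error is $O((1-\epsilon/2)^k)$ in $L^2$, for either noise matrix. Let $\Psi$ have bounded derivatives up to order three. Replace the entries of $H$ by those of $\widetilde H$, one at a time. The first two moments match and $f$ is affine in each entry, so Taylor's formula and the $L^4$ bound give
\[
|\E\Psi(f(H))-\E\Psi(f(\widetilde H))|\le C_{k,\Psi}\sum_e[\partial_ef]_1^3\le C_{k,\Psi}\,k[f]_1^2\max_e[\partial_ef]_1 .
\]
The maximum tends to zero by Lemma \ref{lem:det}. Hence, along a subsequence, $J$ and $\widetilde J$ have a common limit $J_\infty$. The same comparison applies to $D_S$. With \eqref{eq:reduced}, it proves the second part of \eqref{eq:univ}.

\paragraph{Step 3: absence of zeros.}
Apply Lemma \ref{lem:barrier} with $\epsilon/2$ and with $\delta$ arbitrarily small. For all $v$ and $t>0$,
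\[
\PP\{|J_\infty(v)|<e^{-t-8/\epsilon}\}\le e^{-\epsilon t^2/32}.
\]
If a path with H\"older exponent $\beta$ and constant $C$ has a zero, then $|J_\infty(j/m)|\le Cm^{-\beta}$ for some $0\le j\le m$. This has probability at most $(m+1)e^{-c\log^2m}$ for large $m$, which tends to zero. Thus $J_\infty$ almost surely has no zeros.

By the argument principle and conjugation symmetry, the total change in $\arg J$, divided by $\pi$, is the difference between the eigenvalue counts of $M$ and $A$ to the right of the line. The change in argument is continuous on the open set of paths without zeros. By \eqref{eq:label} it vanishes for $\widetilde J$ with probability tending to one, so it vanishes for $J_\infty$. For $J$ it is a multiple of $\pi$, so it vanishes with probability tending to one. This proves \eqref{eq:univ}.

\paragraph{Step 4: conclusion.}
On $\mathcal L(\eta)$, Lemma \ref{lem:calc} gives $|D_{S_\lambda}|\ge|D_S|-\eta X$. Since $\eta$ is arbitrary, \eqref{eq:univ} implies $1/|D_{S_\lambda}|=O_\PP(1)$. Lemma \ref{lem:calc} and \eqref{eq:eig} now give
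\[
\lambda-\lambda^\star=O_\PP(1),\quad\|x-u\|_2=O_\PP(\rho),\quad\beta_1,\beta_2=O_\PP(\|Sa\|_2),\quad q=O_\PP(\|S^2\|_\F).
\]
As $\|S^2\|_\F\le1/\Delta\to0$, inequality \eqref{eq:gm} finishes the proof. \qed

\section{Proof for distributional guarantees (Theorem \ref{thm:ci})}\label{app:inf}

Take $p=4$ in Theorem \ref{thm:general}. Then $\rho_4\to0$ and $\theta\lesssim\sigma$, so $\lambda-\lambda^\star=O_\PP(\sigma)$. Let $\mathcal G$ be the event that $\mathcal L(1/4)$ holds and $|D_{S_z}|\ge1/2$ for $|z-\lambda^\star|\le\Delta/4$. The proof of that theorem shows that $\PP(\mathcal G)\to1$. Put
\[
b=Sa,\qquad\Lambda=\tfrac12b^\top(H+H^\top)u,\qquad Q=u^\top HS^2Hu.
\]
Lemma \ref{lem:calc} and \eqref{eq:eig} give $\|x-u\|_2,\|y-u\|_2=O_\PP(\rho)$, together with $\beta_1,\beta_2,\vartheta q=O_\PP(\cE)$ and
\begin{equation}\label{eq:first}
\tfrac12(\beta_1+\beta_2-\vartheta q)=\Lambda-\tfrac12\vartheta Q+O_\PP(\rho\cE).
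\end{equation}

\subsection{The empirical reduced resolvent}

Let $\Gamma=(I-S_\lambda H)^{-1}S_\lambda=S_\lambda+S_\lambda T_\lambda S_\lambda$. Then $\Gamma(\lambda-M)=I-xu^\top$. Multiplying by $\widehat S$ on the right and by $I-P$ on the left gives $\widehat S=(I-P)\Gamma(I-P)$. Expanding the products and applying Lemma \ref{lem:calc}, we find
\begin{gather*}
\Gamma a=b+O_\PP(\rho\|b\|_2),\qquad\Gamma x=S^2Hu+O_\PP(\rho\sigma\|S^2\|_\F),\\
\|\Gamma^m-S^m\|_\F=O_\PP(\rho\|S^m\|_\F)\quad(m=1,2),\qquad
\|\Gamma P\Gamma\|_\F=O_\PP(\sigma^2\|S^2\|_\F^2).
\end{gather*}
Also $\|P-uu^\top\|=O_\PP(\rho)$, $Pa=(\vartheta+O_\PP(\cE))x$, and $\widehat S^2=(I-P)(\Gamma^2-\Gamma P\Gamma)(I-P)$. Since $Su=0$, it follows that
\begin{equation}\label{eq:Shat}
\widehat Sa=b-\vartheta S^2Hu+O_\PP(\rho\cE/\sigma),\qquad
\|\widehat S^m\|_\F=(1+O_\PP(\rho))\|S^m\|_\F\quad(m=1,2).
\end{equation}

\subsection{Proof of the expansion \eqref{eq:expansion}}

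Recall that $\widehat u_a=|\vartheta|+O_\PP(\cE)$, and note that $\E\|S^2Hu\|_2^2\le\sigma^2\|S^2\|_\F^2$.

On the event that the first branch is used, \eqref{eq:Shat} gives $\rho|\vartheta|=O_\PP(\cE)$. Since $\|x\|_2$ and $\|y\|_2$ equal $1+O_\PP(\rho^2)$, we have
\[
\widetilde u_a=\vartheta+\tfrac12(\beta_1+\beta_2)+O_\PP(\rho\cE).
\]
On this event, also $\vartheta q=O_\PP(\rho^2|\vartheta|)=O_\PP(\rho\cE)$.

On the other event, \eqref{eq:Shat} gives $\sigma\|b\|_2=O_\PP(\rho|\vartheta|+\rho\cE)$, and hence $\cE=O_\PP(\rho|\vartheta|)$. A sign error therefore has probability tending to zero. Taylor expansion gives
\[
\widetilde u_a=\vartheta\Big(\frac{(1+\beta_1/\vartheta)(1+\beta_2/\vartheta)}{1+q}\Big)^{1/2}
=\vartheta+\tfrac12(\beta_1+\beta_2-\vartheta q)+O_\PP(\cE^2/|\vartheta|).
\]
In both cases \eqref{eq:first} yields \eqref{eq:expansion}.

\subsection{Variance estimation}

Let $s_1^2=\operatorname{Var}\Lambda=\frac14\sum_{i,j}(b_iu_j+b_ju_i)^2\sigma_{ij}^2$. Since $b\perp u$, we have $s_1\asymp\sigma\|b\|_2$. The fourth moments of the independent summands of $\Lambda$ add up to $O(\sigma^2B^2\|u\|_\infty^2\|b\|_2^4)=o(s_1^4)$. Thus $\Lambda/s_1$ is asymptotically standard normal when $b\ne0$.

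Put $\sigma_0^2=\E\bar\sigma^2$, so that $\sigma^2\le\sigma_0^2\asymp\omega\sigma^2$. Since $B=o(\sigma\sqrt n)$, Chebyshev's inequality gives $\bar\sigma/\sigma_0\to1$ in probability. Define
\[
s_2=\frac{60}\alpha\sigma_0^2|\vartheta|\|S^2\|_\F,\qquad s=s_1+s_2,\qquad
W=|\vartheta|\big(\tfrac12|Q|+\sqrt5\,\sigma_0\|S^2Hu\|_2\big).
\]
Then $\cE\lesssim s$. We claim that
\begin{equation}\label{eq:var}
\E W\le\alpha s_2/15,\qquad\widehat s_2=s_2+o_\PP(s),\qquad|\widehat s_1-s_1|\le W+o_\PP(s).
\end{equation}

The terms of $Q$ that repeat an entry of $H$ have total $L^1$ norm at most $\sigma^2\|S^2\|_\F$. The sum of the other terms has $L^2$ norm at most $\sqrt2\sigma^2\|S^2\|_\F$. So $\E W\le4\sigma_0^2|\vartheta|\|S^2\|_\F$, which is the first claim. The second follows from \eqref{eq:Shat}, because $\omega\rho^2\to0$.

For the third claim, let $d_i=\sum_j(x_j-u_j)^2Y_{ij}^2$. For any position $e$, write $D_R=D_R|_{H_e=0}+H_e\partial_eD_R$. When $N(R)\le c_0$, Lemma \ref{lem:det} gives
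\[
\E[H_e^2|D_R|^2]\le2\sigma^2[D_R]_\sigma^2+2\sigma^2B^2[\partial_eD_R]_\sigma^2\lesssim\sigma^2 .
\]
On $\mathcal G$ we have $|x_j-u_j|\le2\sup_z|D'_{S_z}[ue_j^\top S_z]|$, with $z$ ranging over $|z-\lambda^\star|\le\Delta/4$. Cauchy's estimates in $L^2(H_e^2\,\mathrm d\PP)$ give $\E[H_e^2(x_j-u_j)^2\mathbf 1_{\mathcal G}]\lesssim\sigma^4\|Se_j\|_2^2$. Hence $\E[d_i\mathbf 1_{\mathcal G}]\lesssim\sigma^2\rho^2$, uniformly in $i$.

The expression
\[
|f|_v:=\Big(\frac18\sum_{i,j}(f_iv_j+f_jv_i)^2Y_{ij}^2\Big)^{1/2}
\le\Big(\frac12\sum_if_i^2\sum_jv_j^2Y_{ij}^2\Big)^{1/2}
\]
is a seminorm in each of the vectors $f$ and $v$. The variable $|b|_u^2$ has mean $s_1^2-\sum_ib_i^2u_i^2\sigma_{ii}^2=(1+o(1))s_1^2$ and variance $o(s_1^4)$. Also $|b|_{x-u}^2\le\frac12\sum_ib_i^2d_i=o_\PP(s_1^2)$. Since $u_l=x/\|x\|_2$, we get $|b|_{u_l}=(1+o_\PP(1))s_1$.

Let $\Pi$ be the projector onto the coordinates with $\widehat g_i\le10\bar\sigma^2$. The variable $g_i=\sum_ju_j^2Y_{ij}^2$ has mean at most $2\sigma^2$ and variance $O(\sigma^2B^2\|u\|_\infty^2)=o(\sigma^4)$. Hence
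\[
\widehat g_i\le4\sigma^2+\xi_i,\qquad\xi_i:=2|g_i-\E g_i|+2d_i,\qquad\max_i\E[\xi_i\mathbf 1_{\mathcal G}]=o(\sigma^2).
\]
With probability tending to one, every discarded coordinate has $\widehat g_i>8\sigma^2$, and so $\widehat g_i\le2\xi_i$. Then $|(I-\Pi)b|_{u_l}^2\le\sum_ib_i^2\xi_i=o_\PP(s_1^2)$.

Finally, $\widehat s_1=|\Pi\widehat Sa|_{u_l}$ and $|\Pi(\widehat Sa-b)|_{u_l}\le\sqrt5\,\bar\sigma\|\widehat Sa-b\|_2$. Together with \eqref{eq:Shat} and $\sqrt\omega\rho\to0$, this proves \eqref{eq:var}.

\subsection{Coverage and length}

By \eqref{eq:var} the length is $O_\PP(s)$, which is part 2. For coverage, pass to a subsequence on which $\sqrt{s_2/s}\to\psi\in[0,1]$.

If $\psi=0$, the error is $\Lambda+o_\PP(s_1)$ and the half-width is $(z_\alpha+o_\PP(1))s_1$. The coverage tends to $1-\alpha$. This proves part 3.

If $\psi>0$, put $m=\frac13\sqrt{s_2s}$. Then $m\asymp s$, $m\le s/3$, and $\limsup\PP\{W>m\}\le\alpha\psi/5$. On $\{W\le m\}$, \eqref{eq:var} gives
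\[
\widehat s_1\ge s_1-m-o_\PP(m),\qquad\sqrt{\widehat s_2(\widehat s_1+\widehat s_2)}\ge(\sqrt6-o_\PP(1))m.
\]
The half-width is then at least $z_\alpha s_1+(\sqrt6-o_\PP(1))m$, while the error is at most $|\Lambda|+m+o_\PP(m)$. Up to probability $o(1)$, non-coverage on this event requires $|\Lambda|>z_\alpha s_1+m$.

The normal hazard rate is at least $\sqrt{2/\pi}$ on $[0,\infty)$. The limiting probability of non-coverage is therefore at most
\[
2\big(1-\Phi(z_\alpha+\psi/3)\big)+\alpha\psi/5\le\alpha\big(e^{-\psi/4}+\psi/5\big)\le\alpha .
\]
This proves part 1. \qed

\section{Proof for minimax lower bounds (Theorem \ref{thm:lower})}\label{app:lower}

Shift and scale so that $\lambda^\star=0$ and $\sigma=1$, and take $\vartheta\ge0$. Write $\cE_1=\|Sa\|_2$ and $\cE_2=\vartheta\|S^2\|_\F$. Note that $\|S\|^2\le\|S^2\|_\F\le1$.

\paragraph{Step 1: rotations.}
For $w\perp u$ with $0<\phi:=\|w\|_2\le\rho$, put $v=w/\phi$. Let $O$ rotate $u$ towards $v$ by the angle $\phi$, fixing the orthogonal complement of their span. Set $A_w=OAO^\top$. Its linear form is
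\[
\vartheta_w=\vartheta\cos\phi+(a^\top w)\frac{\sin\phi}\phi.
\]
On $u^\perp$ we have $O=I-(u\sin\phi+v(1-\cos\phi))v^\top$. Since $Au=0$, expansion gives
\begin{equation}\label{eq:rot}
A_w-A=-\frac{\sin\phi}\phi\big(u(Aw)^\top+(Aw)u^\top\big)+R_w,\qquad\|R_w\|_\F\le2\|w\|_2\|Aw\|_2 .
\end{equation}
Also $\|SO^\top a\|_2\le\cE_1+\|Sw\|_2(\vartheta+|a^\top w|)$. Consequently,
\begin{equation}\label{eq:member}
A_w\in\mathcal M_a\qquad\text{whenever}\quad\|Sw\|_2\le\|S^2\|_\F\ \text{ and }\ |a^\top w|\le\cE_1 .
\end{equation}
Fix a small $\eta>0$. We distinguish two cases.

\paragraph{Step 2: the case $\cE_1>\eta^2\cE_2/6$.}
Put $\eta'=\eta^2/12$ and $w=\eta'S^2a/\cE_1$. Then $\|Aw\|_2=\eta'$, $\phi\le\eta'\|S\|$ and $a^\top w=\eta'\cE_1$. Thus \eqref{eq:member} holds. By \eqref{eq:rot}, the laws of the data under $A$ and $A_w$ are within $O(\eta^2)$ in total variation. Moreover,
\[
\vartheta_w-\vartheta\ge\eta'\cE_1/2-\eta'^2\cE_2/2\ge\eta'\cE_1/4 .
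\]

\paragraph{Step 3: the case $\cE_1\le\eta^2\cE_2/6$.}
With independent uniform signs $\varepsilon_k$, put
\[
w=\eta\|S^2\|_\F^{-1/2}\sum_{k\ne l}\varepsilon_k(\lambda_k^\star)^{-2}u_k^\star .
\]
Then
\[
\phi^2=\eta^2\|S^2\|_\F,\quad\|w\|_2\|Aw\|_2\le\eta^2,\quad\|Sw\|_2\le\eta\|S^2\|_\F,\quad\E(a^\top w)^2\le\eta^2\cE_1^2.
\]
Dropping $R_w$ from \eqref{eq:rot} changes the mixture law of the data by $O(\eta^2)$ in total variation. The resulting Gaussian mixture has $\chi^2$ divergence from $\PP_A$ at most
\[
\prod_{k\ne l}\cosh\Big(\frac{2\eta^2}{\lambda_k^{\star2}\|S^2\|_\F}\Big)-1\le e^{2\eta^4}-1 .
\]
Now condition the signs on $|a^\top w|\le\cE_1$. By Chebyshev's inequality this costs at most $\eta^2$ in total variation. All remaining alternatives satisfy \eqref{eq:member}, and
\[
|\vartheta_w|\le\vartheta-\eta^2\cE_2/3+\cE_1\le\vartheta-\eta^2\cE_2/6 .
\]

\paragraph{Step 4: conclusion.}
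Take $\eta$ small in terms of $\delta$. In either case we have a prior on $\mathcal M_a$ whose mixture law is within $\delta$ of $\PP_A$ in total variation. On its support, $|\vartheta_w|$ differs from $\vartheta$ by at least $2c(\delta)\cE$.

An estimator with error below $c(\delta)\cE$ distinguishes the two laws, and the two errors of any test sum to at least $1-\delta$. This proves part 1. Under $\PP_A$, an interval as in part 2 contains both $\vartheta$ and some alternative value $|\vartheta_w|$ with probability at least $1-2\alpha-\delta$. This proves part 2. \qed

\end{document}
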